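# The exact range of the moderate deviation principle for subgraph counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ count the copies of a fixed graph $H$ in $G(n,p)$. For every $H$, every $p=p(n)$ and every scaling, we give a necessary and sufficient condition for $X$ to satisfy the moderate deviation principle with the Gaussian rate. The condition always locates the end of the Gaussian range explicitly up to a factor $\log(1/p)$. We remove this factor for cliques, cycles and stars at all densities, and for every graph of maximum degree $\Delta$ when $p\ge n^{-1/(\Delta+1)}$.

## 1. Introduction

Fix a graph $H$ with $v$ vertices, $k\ge1$ edges, maximum degree $\Delta$ and no isolated vertices. Let $p=p(n)\in(0,1)$, $q=1-p$ and $\ell=1+\log(1/p)$. Let $X$ be the number of copies of $H$ in $G=G(n,p)$, with mean $\mu$ and variance $\sigma^2$. We write $a\ll b$ for $a=o(b)$. Throughout, $t=t(n)\gg\sigma$ and
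$$s=t^2/\sigma^2,\qquad \delta=t/\mu .$$
We say that *the MDP holds* if $(X-\mu)/t$ satisfies the large deviation principle with speed $s$ and rate function $x^2/2$.

Subgraphs $J\subseteq H$ are assumed nonempty and without isolated vertices. Put $\mu_J=n^{v_J}p^{e_J}$ and $\Phi=\min_J\mu_J$. By [13, Lemma 3.5],
$$\sigma^2\asymp q\mu^2/\Phi. \tag{1}$$

### Previous results

Ruciński [16] proved that $X$ is asymptotically normal if and only if $q\Phi\to\infty$. The following is known about moderate deviations.

* Döring and Eichelsbacher [4, Theorem 1.1] proved the MDP for $\delta\ll p^{3k-2}q^2$; see also [5]. Finer expansions for fixed $p$ are in [6, 8], and relative-error estimates in restricted ranges are in [2, 18].
* For triangles and $n^{-1/2}(\log n)^{1/2}\ll p\ll1$, Alvarado, de Oliveira and Griffiths [1] proved the Gaussian upper-tail rate when
$$\delta\ll\min\{(p\log n)^{3/4},\ n^{-1/3}(\log n)^{2/3}+p\log(1/p)\}.$$
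They also found the order of the rate beyond this range.
* Janson and Warnke [15] found the order of the lower-tail rate for all $H$ when $p$ is bounded away from $1$. They found its leading constant in certain cases where a single subgraph determines $\Phi$.
* Harel, Mousset and Samotij [10] determined the Gaussian range in the analogous problem for arithmetic progressions.

For upper tails with fixed $\delta$, see [3, 9, 14].

### New results

Let $N(J,S)$ be the number of copies of $J$ in an edge set $S$, and let
$$Z_J=\max\{N(J,S):S\subseteq G,\ |S|\le s\}.$$
Let $Y_m$ be the largest number of copies of $H$ that can be destroyed by deleting at most $m$ edges of $G$.

**Theorem 1.** *For all $H$, $p$ and $t\gg\sigma$, the following are equivalent.*

(a) *The MDP holds.*

(b) *$\delta\ll q$, and $\mathbb P(Y_s>\varepsilon t)\le\exp(-\omega(s))$ for every fixed $\varepsilon>0$.*

(c) *$\delta\ll q$, and $\mathbb P(Z_J>\varepsilon\delta\mu_J)\le\exp(-\omega(s))$ for every fixed $\varepsilon>0$ and every connected $J\subseteq H$.*

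To make this explicit, let $\nu_J$ be the fractional vertex cover number of $J$. Then $1\le\nu_J\le v_J/2$. Stars have $\nu_J=1$, all other graphs have $\nu_J\ge3/2$, and regular graphs have $\nu_J=v_J/2$. Put
$$\Psi_J(m)=m^{\nu_J}\min(m,n)^{v_J-2\nu_J}.$$
Define $m_J>0$ by $\Psi_J(m_J)=\delta\mu_J$, and let $m_*$ be the minimum of $m_J$ over connected $J\subseteq H$. For example,
$$m_{K_{1,\Delta}}=\max\{(\delta n)^{1/\Delta}np,\ \delta n^2p^\Delta\},\qquad m_H=\delta^{2/v}n^2p^\Delta\ \text{ if $H$ is regular}.$$

**Theorem 2.** *For all $H$, $p$ and $t\gg\sigma$,*
$$\delta\ll q,\ s\ll m_*\quad\Longrightarrow\quad\text{MDP}\quad\Longrightarrow\quad\delta\ll q,\ s\ll\ell m_* .$$

The ratio $s/m_*$ grows at least linearly in $t$. So Theorem 2 determines the range of $t$ up to a factor $\ell$. By (1), it also shows that the MDP holds for some $t$ exactly when $q\Phi\to\infty$, that is, exactly when the central limit theorem holds.

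**Theorem 3.** *Let $\Delta\ge2$ and $t\gg\sigma$.*

(i) *If $p\ge n^{-1/(\Delta+1)}$, the MDP holds if and only if $\delta\ll q$ and $s\ll\ell m_{K_{1,\Delta}}$. Equivalently,*
$$\delta\ll q\Big(p^{\Delta-1}\ell+\big(\ell^\Delta/n^{\Delta-1}\big)^{1/(2\Delta-1)}\Big).$$

(ii) *If $H$ is a clique, a cycle or a star, then for every $p$ the MDP holds if and only if $\delta\ll q$ and $s\ll\ell\min\{m_H,m_{K_{1,\Delta}}\}$.*

(iii) *Let $c>0$ be fixed, $p\le n^{-c}$ and $\Phi\ge n^c$. Suppose there are no connected $J'\subsetneq J\subseteq H$ with $m_J,m_{J'}\le n^cm_*$. Then the MDP holds if and only if $\delta\to0$ and $s\ll\ell m_*$.*

Part (i) replaces the condition $\delta\ll p^{3k-2}q^2$ of [4] by the optimal one. Part (ii) is new even for triangles below the range of [1]. There it says that, for $1/n\ll p\le n^{-1/2}$, the MDP holds if and only if $\delta\ll\min\{1,(\log n/(np))^{3/4}\}$.

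Outside Theorem 3 we do not close the logarithmic gap in explicit terms. Section 6 shows that the necessary condition of Theorem 2 is not always sufficient.

The lower tail needs no condition on small subgraphs. The next result extends the sharp moderate-deviation estimates of [15] to all $H$ and $p$.

**Theorem 4.** *If $\sigma\ll t\ll q\mu$, then $\log\mathbb P(X\le\mu-t)\sim-t^2/(2\sigma^2)$.*

**Method.** We use the moment method of Janson, Oleszkiewicz and Ruciński [14], and the seeds and cores of Harel, Mousset and Samotij [9]. Truncated martingales were used for such problems in [1, 10], and tilting in [10]. The main new device is to put *decreasing* weights into the moment method (Lemmas 5, 6 and 8). This controls both the truncation error and the quadratic variation with no logarithmic loss. Necessity comes from sprinkling and Harris's inequality.

## 2. Preliminaries

The MDP forces $\delta\ll q$. Indeed, for each fixed $x$ and large $n$, it gives positive probability to both $X>\mu+xt$ and $X<\mu-xt$. Since $0\le X\le\mu p^{-k}$, we get $x\delta\le\min(1,p^{-k}-1)=O(q)$.

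**From now on we assume $\eta:=\delta/q\to0$.** Put
$$b=\mu/\Phi,\qquad\lambda=t/\sigma^2,\qquad D=\eta^{1/4}/\lambda .$$
By (1),
$$\sigma^2\asymp q\mu b,\quad s\asymp\eta^2q\Phi,\quad sb\asymp\eta t,\quad D\asymp\eta^{-3/4}b,\quad Dt=\eta^{1/4}\sigma^2,\quad Ds=\eta^{1/4}t. \tag{2}$$
In particular $\Phi\to\infty$, $\delta\Phi\to\infty$ and $s=o(n^2)$.

All our conclusions may be checked along subsequences. We therefore assume that either $p\to0$, or $p$ is bounded away from $0$ (the *dense case*). The letters $c,C$ denote positive constants that may change from line to line.

### Weights

We identify graphs with their edge sets. The letters $A,A'$ range over copies of $H$ in $K_n$, and $B$ ranges over nonempty subsets of such copies. Define
$$w_B=\sum_{A\supseteq B}p^{|A\setminus B|},\qquad W(S)=\sum_{B\subseteq S}w_B,\qquad d_e(S)=\sum_{e\in B\subseteq S\cup\{e\}}w_B .$$
Let $W^\circ(S)$ be the part of $W(S)$ with $|B|<k$. If $B\cong J$, then $w_B\asymp\mu/\mu_J\le b$. Hence
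$$W(S)\asymp\mu\sum_{J\subseteq H}\frac{N(J,S)}{\mu_J},\qquad W(S)\le C|S|^kb. \tag{3}$$
An edge $e\in S$ lies in at most $d_e(S)$ copies of $H$ in $S$.

Interchanging sums gives $\sum_{B\supseteq B'}w_Bp^{|B\setminus B'|}=2^{k-|B'|}w_{B'}$. Grouping the sets $B$ by $B\cap S$, or by $B\cap(S\cup\{e\})$, we obtain
$$\sum_{B\cap S\ne\emptyset}w_Bp^{|B\setminus S|}\le2^kW(S),\qquad\sum_{B\ni e}w_Bp^{|B\setminus(S\cup\{e\})|}\le2^kd_e(S). \tag{4}$$
If the first sum is restricted to $B\not\subseteq S$, then $W$ can be replaced by $W^\circ$.

Consider the following condition.

**(W)** *For all fixed $K,\varepsilon>0$, the probability that some $S\subseteq G$ has $|S|\le Ks$ and $W(S)>\varepsilon t$ is at most $\exp(-\omega(s))$.*

It suffices to check (W) for $K=1$. To see this, split $S$ into boundedly many parts of size at most $s/k$, and note that each $B\subseteq S$ lies in a union of at most $k$ parts. Also, $N(J,S)/\mu_J$ is at most the product of the corresponding ratios for the components of $J$. Since $\delta\le1$, it follows from (3) that **(W) is equivalent to (c)**.

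### Triples

A *triple with centre $e$* is a tuple $i=(e,B_1,B_2,B_3)$ with $e\in B_1\cap B_2\cap B_3$. Put
$$U_i=B_1\cup B_2\cup B_3,\qquad f_i(S)=\frac{w_{B_1}w_{B_2}w_{B_3}}{\max(D,d_e(S))^2}.$$
Each $f_i$ is nonincreasing in $S$. Moreover,
$$\sum_{i\text{ with centre }e,\ U_i\subseteq S}f_i(S)=d_e(S)\qquad\text{if }e\in S\text{ and }d_e(S)\ge D. \tag{5}$$

**Lemma 5.** *We have $p\sum_e\mathbb E\,d_e(G)^3\le C\mu b^2$. For every edge set $S$, and with any positive value of $D$,*
$$\sum_if_i(S\cup U_i)\,p^{|U_i\setminus S|}\le C\mu b^2/D^2+CW(S).$$
*If the sum is restricted to centres outside $S$, then $W$ can be replaced by $W^\circ$.*

*Proof.* The first quantity equals $\sum_iw_{B_1}w_{B_2}w_{B_3}p^{|U_i|}$. By (3) and (4), summing over $B_3$ and then over $B_2$ contributes a factor at most $Cb$ each time. What remains is at most $k\sum_Bw_Bp^{|B|}\le k2^k\mu$. This proves the first bound. It also shows that the triples with $U_i\cap S=\emptyset$ contribute at most $C\mu b^2/D^2$ to the second sum.

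For the other triples we may assume, losing a factor $3$, that $B_1$ meets $S$. The summand is then at most
$$w_{B_1}p^{|B_1\setminus S|}\cdot\frac{w_{B_2}p^{|B_2\setminus(S\cup B_1)|}}{d_e(S\cup B_1)}\cdot\frac{w_{B_3}p^{|B_3\setminus(S\cup B_1\cup B_2)|}}{d_e(S\cup B_1\cup B_2)} .$$
Sum over $B_3$, $B_2$, $e\in B_1$ and $B_1$, in this order. By (4), the total is at most $k8^kW(S)$. If $e\notin S$, then $B_1\not\subseteq S$, which gives the last assertion. ∎

Define
$$R=\sum_{e\in G}d_e(G)\mathbf 1\{d_e(G)>D\}.$$
In the dense case, $d_e(S)=O(n^{v-2})=O(b)=o(D)$ for all $e$ and $S$. So $R=0$ for large $n$. Also $W(S)=O(|S|b)$, so by (2), **(W) always holds in the dense case**. If $p\to0$, then $\mu b^2/D^2\asymp\eta^{1/2}t$. By Lemma 5, in both cases
$$\mathbb ER=o(t). \tag{6}$$

### The martingale

Order the edges of $K_n$. Write $S_{<e}$ and $S_{>e}$ for the parts of $S$ before and after $e$, and let $\xi_e=\mathbf 1\{e\in G\}$. Exposing the edges in order gives
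$$X-\mu=\sum_eL_e(\xi_e-p),\qquad L_e=\sum_{A\ni e}p^{|A_{>e}|}\mathbf 1\{A_{<e}\subseteq G\}\le d_e(G_{<e}).$$
Let $\chi_e=\mathbf 1\{d_e(G_{<e})\le D\}$ and
$$M=\sum_e\chi_eL_e(\xi_e-p),\qquad V=pq\sum_e\chi_eL_e^2,\qquad V_0=pq\sum_eL_e^2 .$$
Then $M$ is the final value of a martingale with increments bounded by $D$ and predictable quadratic variation $V$. We have $\mathbb EV_0=\sigma^2$ and $X-\mu\le M+R$. In the dense case, $X-\mu=M$ for large $n$.

For $j=(e,A,A')$ with $e\in A\cap A'$, put
$$U_j=A_{<e}\cup A'_{<e},\qquad c_j=qp^{1+|A_{>e}|+|A'_{>e}|},\qquad g_j(S)=c_j\mathbf 1\{d_e(S_{<e})\le D\}.$$
Then $V_0=\sum_jc_j\mathbf 1\{U_j\subseteq G\}$ and $V=\sum_jg_j(G)\mathbf 1\{U_j\subseteq G\}$.

**Lemma 6.** *For every edge set $S$,*
$$\sum_{j:\,U_j\cap S\ne\emptyset}g_j(S\cup U_j)\,p^{|U_j\setminus S|}\le2kD\,W(S).$$
*Moreover, $V_0/\sigma^2\to1$ in $L^2$.*

*Proof.* Losing a factor $2$, assume that $A_{<e}$ meets $S$. With $S'=(S\cup A)_{<e}$, the summand is at most
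$$p^{|A\setminus S_{<e}|}\cdot\mathbf 1\{d_e(S')\le D\}\,p^{|A'\setminus(S'\cup\{e\})|}.$$
Summed over $A'\ni e$, the second factor is at most $\mathbf 1\{d_e(S')\le D\}\,d_e(S')\le D$. The first factor, summed over the pairs $e\in A$ with $A\cap S_{<e}\ne\emptyset$, is at most $kW(S)$. This proves the inequality.

If $|S|\le2k$, then $d_e(S\cup U_j)\le Cb\le D$ for large $n$, so $g_j(S\cup U_j)=c_j$. Therefore
$$\operatorname{Var}V_0\le\sum_{j'}c_{j'}p^{|U_{j'}|}\sum_{j:\,U_j\cap U_{j'}\ne\emptyset}c_jp^{|U_j\setminus U_{j'}|}\le C\sigma^2Db .$$
By (2), this is $o(\sigma^4)$. ∎

## 3. The lower bound always holds

**Lemma 7.** *For fixed $x\in\mathbb R$ and $\varepsilon>0$,*
$$\mathbb P(|X-\mu-xt|\le\varepsilon t)\ge\exp\big(-(x^2/2+o(1))s\big).$$

*Proof.* Define a measure $\mathbb Q$ by including the edge $e$, given the earlier edges, with probability
$$p_e=p+pqh_e,\qquad h_e=x\lambda\chi_eL_e .$$
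Here $|h_e|\le\kappa:=|x|\eta^{1/4}\to0$. Using common uniform random variables, we can sandwich a $\mathbb Q$-sample and a $\mathbb P$-sample between graphs $G^-\subseteq G^+$, where $G^\pm\sim G(n,p(1\pm\kappa q))$.

The function $V_0$ is a polynomial of bounded degree with nonnegative coefficients. So it is increasing, and $\mathbb EV_0(G^\pm)=(1+o(1))\sigma^2$. Together with Lemma 6, this gives $V_0/\sigma^2\to1$ in $L^1(\mathbb Q)$. The same comparison, with Lemma 5 and (2), gives
$$\mathbb E_{\mathbb Q}(V_0-V)\le\frac{pq}D\sum_e\mathbb E\,d_e(G^+)^3\le\frac{Cq\mu b^2}D=o(\sigma^2).$$
Hence $V/\sigma^2\to1$ in $L^1(\mathbb Q)$. Now
$$X-\mu=\sum_eL_e(\xi_e-p_e)+x\lambda V .$$
The sum is a $\mathbb Q$-martingale. Since $p_e(1-p_e)=(1+O(\kappa))pq$, its variance is $O(\sigma^2)=o(t^2)$. Thus the event $\mathcal E$ in the lemma satisfies $\mathbb Q(\mathcal E)\to1$.

By Taylor's theorem, the relative entropy of $\mathrm{Ber}(p_e)$ with respect to $\mathrm{Ber}(p)$ is $(1+O(\kappa))pqh_e^2/2$. The chain rule gives
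$$\mathrm{KL}(\mathbb Q\|\mathbb P)=(1+o(1))\,x^2\lambda^2\,\mathbb E_{\mathbb Q}V/2=(x^2/2+o(1))s.$$
The standard inequality $\mathbb Q(\mathcal E)\log(1/\mathbb P(\mathcal E))\le\mathrm{KL}(\mathbb Q\|\mathbb P)+\log2$ completes the proof. ∎

## 4. Sufficiency

**Lemma 8.** *Assume (W). Let $F=\sum_i\varphi_i(G)\mathbf 1\{U_i\subseteq G\}$ be a finite sum in which $|U_i|\le3k$ and each $\varphi_i\ge0$ is nonincreasing. Suppose that, for some fixed $\varepsilon>0$ and some $\beta=\beta(n)>0$,*
$$\sum_i\varphi_i(S\cup U_i)p^{|U_i\setminus S|}\le\beta\qquad\text{whenever }W(S)\le\varepsilon t.$$
*Then $\mathbb P(F>(1+\gamma)\beta)\le\exp(-\omega(s))$ for every fixed $\gamma>0$.*

*Proof.* Fix $K$ and let $r=\lceil Ks\rceil$. Let $\mathcal G$ be the event that $W(S)\le\varepsilon t$ for all $S\subseteq G$ with $|S|\le3kr$.

Expand $F^r$ as a sum over $(i_1,\dots,i_r)$, and put $S_a=U_{i_1}\cup\dots\cup U_{i_a}$, with $S_0=\emptyset$. On $\mathcal G$, every nonzero term has $W(S_a)\le\varepsilon t$ and $\varphi_{i_a}(G)\le\varphi_{i_a}(S_a)$ for all $a$. Hence
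$$\mathbb E[F^r\mathbf 1_{\mathcal G}]\le\sum_{i_1,\dots,i_r}\prod_{a=1}^r\mathbf 1\{W(S_{a-1})\le\varepsilon t\}\,\varphi_{i_a}(S_a)\,p^{|U_{i_a}\setminus S_{a-1}|}\le\beta^r,$$
where we sum over $i_r,\dots,i_1$ in turn. So the probability in question is at most $\mathbb P(\mathcal G^c)+(1+\gamma)^{-Ks}$. Now use (W) and the fact that $K$ is arbitrary. ∎

**Proof that (c) implies (a) and (b).** Assume (W). We claim that, for every fixed $\varepsilon>0$,
$$\mathbb P(R>\varepsilon t)+\mathbb P\big(V>(1+\varepsilon)\sigma^2\big)\le\exp(-\omega(s)). \tag{7}$$

For $R$ we may assume $p\to0$. By (5), $R\le\sum_if_i(G)\mathbf 1\{U_i\subseteq G\}$. By Lemma 5, Lemma 8 applies with any fixed $\varepsilon'>0$ in place of $\varepsilon$ and with $\beta=(C\varepsilon'+o(1))t$.

For $V$, the indices with $U_j\cap S=\emptyset$ contribute at most $\mathbb EV_0=\sigma^2$. So by Lemma 6, Lemma 8 applies with $\beta=\sigma^2+2kDt=(1+o(1))\sigma^2$. This proves (7).

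Freedman's inequality [7] gives, for fixed $x>0$,
$$\mathbb P\big(\pm M\ge xt,\ V\le(1+\varepsilon)\sigma^2\big)\le\exp\Big(-\frac{x^2t^2}{2(1+\varepsilon)\sigma^2+2Dxt}\Big).$$
We have $Dt=o(\sigma^2)$ and $X-\mu\le M+R$. With (7), this yields
$$\mathbb P(X\ge\mu+xt)\le\exp\big(-(x^2/2-o(1))s\big).$$
In the dense case $X-\mu=M$, so the same bound holds for the lower tail.

If $p\to0$, the lower-tail bound follows from Janson's inequality [12]:
$$\mathbb P(X\le\mu-xt)\le\exp\Big(-\frac{x^2t^2}{2\Lambda}\Big),\qquad\Lambda=\sum_{A\cap A'\ne\emptyset}p^{|A\cup A'|}\le\sigma^2/q.$$
The two tail bounds give the MDP upper bound for closed sets. Lemma 7 gives the lower bound for open sets. This proves (a).

Finally, each $e\in G$ lies in at most $d_e(G)$ copies of $H$, so
$$Y_m\le Dm+R. \tag{8}$$
Since $Ds=o(t)$, (b) follows from (7). ∎

**Proof of Theorem 4.** The lower-tail bound above used (W) only in the dense case, where (W) always holds. Combine that bound with Lemma 7, applied with $x=-1-\varepsilon$. ∎

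## 5. Necessity

Suppose that (W) fails. We show that (a) and (b) both fail, which completes the proof of Theorem 1.

Call $S$ a *seed* if $|S|\le s$ and $W(S)>\varepsilon t$. For suitable fixed $\varepsilon,K>0$, and along a subsequence, $G$ contains a seed with probability at least $\exp(-Ks)$. Put $\varepsilon'=4^{-k-1}\varepsilon$. We claim that, for every fixed integer $r\ge1$,
$$\mathbb P(Y_{rs}\ge\varepsilon'rt)\ge\exp\big(-r(K+\log(2r))s-o(s)\big). \tag{9}$$

Take independent graphs $G_0\sim G(n,p/2)$ and $G_1,\dots,G_r\sim G(n,p/(2r))$. Their union can be coupled to lie inside $G$. For $i\ge1$, the graph $G_i$ has the law of $G$ with each edge retained with probability $1/(2r)$. So it contains a seed with probability at least $\exp(-Ks)(2r)^{-s}$.

Condition on the event that each of $G_1,\dots,G_r$ contains a seed. Choose $S_i$ uniformly among the seeds of $G_i$, independently, and put $T=\bigcup_iS_i$. By symmetry, a given edge lies in $S_i$ with probability at most $s/\binom n2=o(1)$. Hence, given $S_i$, deleting from it the edges of the other seeds reduces $W(S_i)$ by an expected fraction $o(1)$. The reduced seeds are disjoint. By Markov's inequality, $W(T)\ge r\varepsilon t/2$ with probability $1-o(1)$.

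Fix such a $T$, and let $\Xi$ count the copies $A\subseteq T\cup G_0$ that meet $T$. Then
$$\mathbb E\Xi=\sum_{A\cap T\ne\emptyset}(p/2)^{|A\setminus T|}\ge4^{-k}W(T)\ge2\varepsilon'rt .$$
By (3),
$$\mathbb E\Xi^2\le\mathbb E\Xi\cdot\max_AW(T\cup A)=O(s^kb)\,\mathbb E\Xi .$$
Since $b=O(t)$, the Paley–Zygmund inequality gives $\mathbb P(\Xi\ge\varepsilon'rt)\ge cs^{-k}$. As $Y_{rs}\ge\Xi$, this proves (9).

Taking $r=1$ in (9) shows that (b) fails.

For (a), note that both $Y_{rs}$ and
$$X-Y_{rs}=\min_{|T|\le rs}N(H,G\setminus T)$$
are increasing functions of $G$. By (6), (8) and Chebyshev's inequality, $\mathbb P(X-Y_{rs}\ge\mu-t)\to1$. Increasing events are positively correlated, by Harris's inequality [11]. Thus (9) gives
$$\mathbb P\big(X\ge\mu+(\varepsilon'r-1)t\big)\ge\exp\big(-r(K+\log(2r))s-o(s)\big).$$
For large fixed $r$ we have $(\varepsilon'r-1)^2/2>r(K+\log(2r))$. So the MDP fails. ∎

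## 6. Proof of Theorem 2

We use the following result [14, Theorem 1.3]. For $e_J\le m\le\binom n2$ and $n\ge v_J$,
$$\max\{N(J,S):S\subseteq K_n,\ |S|\le m\}\asymp\Psi_J(m). \tag{10}$$
Note that $a\Psi_J(m)\le\Psi_J(am)\le a^v\Psi_J(m)$ for $a\ge1$. Also $m_J\to\infty$, because $\delta\mu_J\ge\delta\Phi\to\infty$.

If $s\ll m_*$, then (10) gives $Z_J=o(\delta\mu_J)$ deterministically for every connected $J$. So (c) holds.

Conversely, suppose that $s\ge c\ell m_J$ along a subsequence, for some connected $J$. By (10), some graph with at most $s/\ell$ edges has $\Omega(\delta\mu_J)$ copies of $J$. It lies in $G$ with probability at least $p^{s/\ell}\ge\exp(-s)$. So (c) fails. ∎

**The necessary condition is not always sufficient.** We adapt the example of Šileikis and Warnke [17]. Let $H$ be a triangle with two pendant edges at one vertex. Let $np=a=\log\log n$ and $s=a^{5/2}$. Then $\Phi=a^3$, $\delta\asymp a^{-1/4}$, $\delta\mu_H\asymp a^{19/4}$ and $s\ll\ell m_*$.

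With probability $1-o(1)$, the first $\lfloor n/2\rfloor$ vertices span a triangle. A chosen vertex of it has $\lceil a^{12/5}\rceil$ neighbours among the remaining vertices with probability $\exp(-O(a^{12/5}\log a))=\exp(-o(s))$. The resulting graph has fewer than $s$ edges and $\Omega(a^{24/5})$ copies of $H$. So (c) fails.

## 7. Proof of Theorem 3

Necessity follows from Theorem 2, and the two forms of (i) are equivalent by (1). For sufficiency we verify (c), which always holds in the dense case. So assume $p\to0$. Then $s\asymp\delta^2\Phi$, and $p\ge n^{-2}$ because $\Phi\to\infty$.

Call a quantity *small* if it is at most $p^c$ for some fixed $c>0$ and all large $n$. Negative powers of $n$ are small, and so is any small quantity times $\ell^{O(1)}$. With $y=s/n^2$ and $u=\min(s/n,1)$, put
$$\rho_J=\frac{\Psi_J(s)}{\delta\mu_J}=\delta^{-1}y^{\nu_J}u^{v_J-2\nu_J}p^{-e_J}. \tag{11}$$
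Call $J$ *harmless* if $\rho_J$ is small. By (10), the estimate in (c) holds for every harmless $J$. Note also that $s\le\ell m_J$ implies $\rho_J\le\ell^v$.

### Recovering the logarithm

**Lemma 9.** *Let $J\subseteq H$ be connected, with $s\ll\ell m_J$. The estimate in (c) holds for $J$ in each of the following cases.*

(A) *$\delta$ is small, and every proper connected subgraph of $J$ is harmless.*

(B) *$J=H$, $\mu_H=n^{o(1)}$, and $\mu_{J'}\ge n^c$ for all $J'\subsetneq H$.*

(C) *$J=H$ is a clique or a cycle, $p\le n^{-c}$, and $s\ge n^{1+c}p$.*

*Proof.* Fix $\varepsilon>0$, on which constants may now depend. Put
$$\tau=\frac{\varepsilon\delta\mu_J}{2s}\asymp\frac{\mu_J}{\delta\Phi}\to\infty.$$
A *core* is a graph in which every edge lies in at least $\tau$ copies of $J$.

Suppose that $|S|\le s$ and $N(J,S)>\varepsilon\delta\mu_J$. Repeatedly delete edges lying in fewer than $\tau$ copies of $J$. This leaves a core with at least $\varepsilon\delta\mu_J/2$ copies of $J$. By (10), it has $\Omega(m_J)=\omega(s/\ell)$ edges. Summing over sizes, it therefore suffices to prove that, uniformly for $s/\ell\le m\le s$,
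$$\mathbb P(G\text{ contains a core with exactly }m\text{ edges})\le p^{cm}. \tag{12}$$

*Case (A).* Use the weights and triples of Section 2 with $J$ in place of $H$ and $\tau$ in place of $D$. The first term in the bound of Lemma 5 is then
$$O\big(\mu_J^3/(\Phi\tau)^2\big)=O(\delta^2\mu_J).$$
For $|S|\le s$, bounding $N(J',S)$ by the product over the components of $J'$ gives
$$W^\circ(S)\le C\mu_J\sum_{J'\subsetneq J}N(J',S)/\mu_{J'}\le p^c\delta\mu_J .$$
Thus, for $|S|\le s$, the sum in Lemma 5 over centres outside $S$ is at most $p^c\delta\mu_J$.

Let $r=\lceil m/(6k)\rceil$. Consider the sequences of triples $i_1,\dots,i_r$ in which the centre of each $i_a$ lies outside $S_{a-1}$, where $S_a=U_{i_1}\cup\dots\cup U_{i_a}$. Note that $|S_{a-1}|\le m/2$. Summing over these sequences, put
$$\Xi=\sum\mathbf 1\{S_r\subseteq G\}\prod_{a=1}^rf_{i_a}(S_a).$$
Summing over $i_r,\dots,i_1$ in turn gives $\mathbb E\Xi\le(p^c\delta\mu_J)^r$.

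Suppose that $G$ contains a core $S$ with $m$ edges, and keep only the sequences inside $S$. At each step at least $m/2$ centres are available, each has $d_e(S)\ge\tau$, and $f_{i_a}(S_a)\ge f_{i_a}(S)$. So (5) gives $\Xi\ge(m\tau/2)^r$. By Markov's inequality, the probability in (12) is at most $(4p^c\ell/\varepsilon)^r$, as required.

*Case (B).* Here $s=n^{o(1)}$. So $W^\circ(S)\le n^{-c+o(1)}$ and $W(S)\le n^{o(1)}$ whenever $|S|\le s+k$.

For $|S|\le s$, sum $p^{|(A\cup A')\setminus S|}$ over the pairs $A\ne A'$ that share an edge outside $S$. The pairs disjoint from $S$ contribute at most $\mu\max_AW^\circ(A)$. The others contribute at most $2W^\circ(S)\max_AW(S\cup A)$. The total is at most $n^{-c+o(1)}$.

Since $\tau\ge2$, a core with $m$ edges contains a sequence of $\lceil m/(2k)\rceil$ pairs of distinct copies, each pair sharing an edge outside all the earlier pairs. The expected number of such sequences in $G$ is at most $n^{-(c-o(1))m/(2k)}$. This proves (12).

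*Case (C).* Here $\ell\asymp\log n$. Also $np\ge1$, since $k\ge v$ and $\mu_H\to\infty$, and hence $s\ge n^c$.

Let $xz$ be an edge of a core with $m$ edges. Each copy of $H$ through $xz$ contains a path of length $v-1$ from $x$ to $z$, and this path determines the copy. The adjacency matrix of the core has operator norm at most $\sqrt{2s}$. Counting walks gives
$$\tau\le\sqrt{\deg x\,\deg z}\;(2s)^{(v-3)/2}.$$
Since $\delta\mu_H\ge(s/\ell)^{v/2}$, we get $\deg x\,\deg z\ge cs\ell^{-v}$.

For $a\ge0$, let $T_a$ be the set of vertices of degree at least $2^a\ell^3$ in the core. Then $|T_a|\le2s/(2^a\ell^3)$, and only $O(\ell)$ of these sets are nonempty. The number of possible sequences $(T_a)$ is at most $(n+1)^{4s/\ell^3}=\exp(o(m))$.

By the degree bound, an edge of the core inside $T_0$ joins sets $T_a,T_{a'}$ with $|T_a||T_{a'}|\le s\ell^{O(1)}$. Any other edge has an end of degree at least $cs\ell^{-v-3}$, and that end lies in a set $T_a$ of size $\ell^{O(1)}$. So $(T_a)$ determines a set of at most $(s+n)\ell^{O(1)}$ pairs that contains the core. The probability in (12) is therefore at most
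$$\exp(o(m))\Big(\frac{(s+n)\ell^{O(1)}p}{m}\Big)^m\le n^{-(c-o(1))m}.\qquad∎$$

### Two observations

By (11),
$$\rho_{K_2}=O(\delta),\qquad\rho_{K_{1,d}}=\rho_{K_2}(u/p)^{d-1}. \tag{13}$$
In all three parts of Theorem 3 we have $s\ll\ell m_{K_{1,\Delta}}$, so $\rho_{K_{1,\Delta}}\le\ell^v$. Any $F$ with $\mu_F=\Phi$ is connected, because $\Phi>1$.

**Observation 1.** *Suppose that $\Phi=\mu_F\ge n^c$, where either $F=K_2$ or $s\le\ell m_F$. Then $\delta$ is small.*

If $F=K_2$, then $\rho_{K_2}\asymp\delta$, and (13) gives $\delta\min(\delta^2n,1/p)^{\Delta-1}=O(\ell^v)$. Otherwise $v_F-\nu_F\ge3/2$, so $\Psi_F(s)\ge s\min(s,n)^{1/2}$. Then $\rho_F\le\ell^v$ gives $\delta\min(\delta^2\Phi,n)^{1/2}=O(\ell^v)$. In both cases $\delta$ is small.

**Observation 2.** *If $\delta$ is small, then $K_{1,d}$ is harmless for $d<\Delta$, and the estimate in (c) holds for $K_{1,\Delta}$.*

By (13), $\rho_{K_{1,d}}$ is a geometric sequence in $d$. It is small at $d=1$ and at most $\ell^v$ at $d=\Delta$, so it is small for $d<\Delta$. Now apply Lemma 9(A).

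### Part (i)

Since $np^\Delta\ge1$, building a connected subgraph from an edge one vertex at a time shows that $\Phi=n^2p$. So both observations apply. It remains to show that every connected $J$ other than a star is harmless.

Let $s_0=pn^{1+1/(2\Delta)}$. At $s=s_0$ we have $\delta\to0$ and, by (13), $\rho_{K_{1,\Delta}}=O(n^{-1/(4\Delta)})$. So the hypotheses of (i) hold at $s_0$. For fixed $n$ and $p$, the quantity $\rho_J$ is proportional to $\Psi_J(s)/\sqrt s$, which increases with $s$. We may therefore assume $s\ge s_0$.

Let $d$ be the maximum degree of $J$. Then $e_J\le d\nu_J$, $v_J\ge d+1$ and $\nu_J\ge3/2$. By (11),
$$\rho_J\le\rho_{K_{1,d}}\,\zeta^{\nu_J-1},\qquad\zeta=yu^{-2}p^{-\Delta}.$$
If $s\ge n$, then $\zeta=\delta\rho_{K_{1,\Delta}}$. If $s_0\le s\le n$, then $\zeta=1/(sp^\Delta)\le n^{-1/(2\Delta)}$. In both cases $\zeta$ is small, and hence so is $\rho_J$. ∎

### Part (ii)

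By (i), we may assume $p\le n^{-1/(\Delta+1)}$. Every proper subgraph $J$ of $H$ has $e_J/v_J<k/v$.

Suppose first that $\mu_H=n^{o(1)}$. Then $\mu_J\ge n^c$ for all proper $J$, while $s$ and $1/\delta$ are $n^{o(1)}$. So all proper subgraphs are harmless, and Lemma 9(B) handles $H$.

Passing to a subsequence, we may now assume $\mu_H\ge n^c$. Then $\Phi=\min(\mu_{K_2},\mu_H)\ge n^{c'}$ for some $c'>0$. Indeed, $\mu_{K_{1,d}}$ is geometric in $d$, $\mu_{K_j}$ is log-concave in $j$, and for cycles $np\ge1$. So both observations apply, which settles the case of stars.

We next show that every connected $J$ other than $H$ and $K_{1,\Delta}$ is harmless.

*Cycles.* By (11), lengthening a path by two edges multiplies $\rho$ by $y/p^2=(\delta\rho_H)^{2/v}$, which is small. So every path with at least three edges is harmless.

*Cliques.* By (11), $\log\rho_{K_j}$ is convex in $j$. Since $\rho_{K_2}$ is small and $\rho_H\le\ell^v$, every $K_j$ with $j<v$ is harmless.

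Now let $J$ be connected on $j\ge3$ vertices, and write $\nu_J=1-\theta+\theta j/2$ with $\theta\in[0,1]$. By (11),
$$\rho_J=p^{(j-1)\nu_J-e_J}\,\rho_{K_{1,j-1}}^{1-\theta}\,\rho_{K_j}^\theta\le p^{(j-1)\nu_J-e_J}\ell^v.$$
For an optimal fractional vertex cover $(a_x)$,
$$e_J\le\sum_{xz\in J}(a_x+a_z)=\sum_xa_x\deg x\le(j-1)\nu_J .$$
Suppose equality holds throughout. Then every vertex of positive weight is adjacent to all the others, and every edge has total weight $1$. If some weight equals $1$, then $J$ is a star. Otherwise all weights are positive and $J$ is a clique. For every other $J$ the exponent of $p$ above is positive, so $J$ is harmless.

Only $H$ itself remains. Along a subsequence, either $s\ge n^{1+c}p$ for some $c>0$, or $s\le n^{1+o(1)}p$. In the first case Lemma 9(C) applies. In the second case $K_{1,\Delta}$ is harmless by (13), and Lemma 9(A) applies. ∎

### Part (iii)

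By Observation 1, $\delta$ is small. If $m_J>n^cm_*$, then $\rho_J\le\ell n^{-c}$, so $J$ is harmless. For any other connected $J$, the hypothesis makes all its proper connected subgraphs harmless, and Lemma 9(A) applies. ∎
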